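\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\mbar}{\overline{m}}
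\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Monogenic Extensions of Small Degree Come from Preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Towers of monogenic number fields are usually built by taking preimages of a monogenerator under a polynomial or a rational map. We prove a converse. For every number field $K$ of degree $n$ there is a finite set $\Theta_K$, of size bounded in terms of $n$ alone, with the following property: every monogenerator of every extension of $K$ of degree $d$ with $10^6d^{12}\le n$ is a preimage of an element of $\Theta_K$ under a rational map over $\mathbb{Q}$ with good reduction at all primes. This extends the Evertse--Gy\H{o}ry bound for the monogenerators of one field to all of these extensions at once. As applications, a non-monogenic field has boundedly many monogenic extensions of prime degree in this range, and only finitely many monogenic extensions of $K$ in this range are normal over $\mathbb{Q}$.
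\end{abstract}

\maketitle

\section{Introduction and main result}

Throughout, $K\subset\Qbar\subset\CC$ is a number field of degree $n\ge 2$ and $\Ocal_K$ is its ring of integers. An algebraic integer $\alpha$ is a \textit{monogenerator} of a number field $L$ if $\Ocal_L=\ZZ[\alpha]$, and a field that has a monogenerator is \textit{monogenic}. A monic irreducible polynomial in $\Ocal_K[x]$ is \textit{monogenic over $K$} if its roots $\alpha$ satisfy $\Ocal_{K(\alpha)}=\Ocal_K[\alpha]$. The numbers $\pm\alpha+c$ with $c\in\ZZ$ are called \textit{equivalent} to $\alpha$.

The standard way to build one monogenic field on top of another is to start with a monogenerator $\theta$ and adjoin a solution of $f(x)=\theta$. K\"onig, Smith, and Wolske \cite{KSW} used the critical points of a polynomial $f(x)$ to determine exactly when this succeeds, and they iterated the construction to obtain infinite towers. This leaves the converse problem. Do the monogenic extensions of a given field arise in any other way?

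We show that, in small relative degree, they do so only boundedly often. All monogenic extensions of $K$ of small degree are obtained from a bounded number of them by taking preimages.

The statement uses two definitions. An \textit{integral map} is a non-constant rational function $f(x)=A(x)/B(x)$, where $A,B\in\ZZ[x]$ generate the unit ideal, $A$ is monic, and $\deg B<\deg A$. Equivalently, $f(x)\in\QQ(x)$ fixes $\infty$ and has good reduction at every prime. Integral maps are closed under composition. They include the monic polynomials in $\ZZ[x]$, as well as maps such as $x+1/x$, and those of degree one are the maps $\pm x+c$. We call a positive integer $d$ \textit{small} (for $K$) if
\[10^6d^{12}\le n.\]

\begin{theorem}[The Preimage Criterion]\label{Thm:Main}
There is a constant $C(n)$, depending only on $n$, and a set $\Theta_K$ of at most $C(n)$ algebraic integers such that the following hold for every algebraic integer $\alpha$ for which $[K(\alpha):K]$ is small.
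\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item\label{Main1} One has $\Ocal_K\subset\ZZ[\alpha]$ if and only if $f(\alpha)=\theta$ for some $\theta\in\Theta_K$ and some integral map $f$. In this case one may choose $f$ and $\theta$ with $\deg f=[\QQ(\alpha):\QQ(\theta)]$.
\item\label{Main2} The number $\alpha$ is a monogenerator of $K(\alpha)$ if and only if it is a root of a polynomial $A(x)-\theta B(x)$, where $A/B$ is an integral map, $\theta\in\Theta_K$ is a monogenerator of $\QQ(\theta)$, and $A(x)-\theta B(x)$ is irreducible and monogenic over $\QQ(\theta)$.
\end{enumerate}
\end{theorem}

Theorem \ref{Thm:Main} is deduced from Theorems \ref{Thm:Rigidity}, \ref{Thm:Configurations}, and \ref{Thm:Indecomposable}. Whether an irreducible polynomial $A(x)-\theta B(x)$ is monogenic over $\QQ(\theta)$ is decided by the critical point criteria \cite[Theorem 1.1]{KSW}. The two results together therefore describe all monogenic extensions of $K$ of small degree in terms of one finite set.

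For $\alpha\in K$, Theorem \ref{Thm:Main} reduces to the finiteness theorem of Gy\H{o}ry \cite{Gyory}, in the uniform version of Evertse and Gy\H{o}ry \cite{EG85}. See \cite{EGsurvey} for a survey. Those results solve unit equations in a fixed splitting field, and the finiteness theorem for pairs of forms with given resultant in \cite{EG93} also fixes the splitting field. Here the field $K(\alpha)$ varies, and no bound is placed on its discriminant or on its ramified primes. Preimages and compositions have been studied in the forward direction in many papers, including \cite{Gassert,SmithWolske,KSW,KumarKaur,JKLY} and, for the maps $x+1/x+c$, \cite{APT}. Absolute monogenerators of relative extensions and of composita are studied in \cite{GRS,GaalRemete}, for individual fields or explicit families. We know of no earlier result showing that almost all monogenic extensions of a general field are preimages, even for quadratic extensions.

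The starting point of the proof is that the $n$ conjugates of the minimal polynomial of $\alpha$ over $K$ have pairwise resultants that are determined by $K$ up to units. In Section \ref{Sec:Rigidity} we show that a large system of polynomials cannot move along a curve on which its resultants are monomials, unless the system is degenerate. The theorem of Evertse, Schlickewei, and Schmidt \cite{ESS} then gives a uniform bound. In Section \ref{Sec:Orders} we identify the degenerate systems with preimages. The rigidity statement is related to results of Totaro \cite{Totaro} and of Bogomolov, Pirutka, and Silberstein \cite{BPS}, which place sufficiently many disjoint divisors in the fibers of a map to a curve. Their bounds depend on a Picard number, which is unbounded in our situation. We use instead a second moment argument in the spirit of Deza's theorem on equidistant set systems \cite{Deza}.

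Section \ref{Sec:Applications} contains applications. It has been asked whether every number field lies in a monogenic one \cite{MSE}. We do not answer this question, but Corollary \ref{Cor:Prime} bounds the number of minimal solutions of small degree. Theorem \ref{Thm:Ramification} restricts the ramification of monogenic extensions and gives finiteness for normal fields and for composita. Our method has two limitations. It bounds the size of $\Theta_K$ without determining its elements, and the exponent $12$ is presumably far from optimal. Some restriction on the degree is necessary, however, since Part \ref{Main1} fails in relative degree $n$ (Example \ref{Ex:Large}).

\section{Establishing the rigidity of resultants}\label{Sec:Rigidity}

In this section we fix integers $d\ge2$ and $n\ge10^6d^{12}$. A \textit{configuration} over a field $\Omega$ is an ordered family $X$ of $nd$ distinct points of $\PP^1(\Omega)$, divided into \textit{blocks} $X_1,\dots,X_n$ of size $d$. We represent points by vectors in $\Omega^2$ and write $[x,y]$ for the determinant of two vectors. Put
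\[g_i(z)=\prod_{x\in X_i}[x,z],\qquad R_{ij}=\prod_{x\in X_i,\ y\in X_j}[x,y],\qquad \rho_{ijkl}=\frac{R_{ik}R_{jl}}{R_{il}R_{jk}},\]
where $i,j,k,l$ are distinct. Up to sign, $R_{ij}$ is the resultant of $g_i$ and $g_j$. The tuple $\rho(X)=(\rho_{ijkl})$ does not depend on the representing vectors and is invariant under $\PGL_2(\Omega)$. The same is true of the following condition.

\begin{condition}\label{Cond:Separating}
Whenever $y$ and $y'$ are distinct points of one block $X_k$, the ratio $g_i(y)/g_i(y')$ takes no single value for more than $\big(1-\frac1{2d}\big)n$ indices $i\ne k$.
\end{condition}

We call a configuration \textit{separating} if it satisfies Condition \ref{Cond:Separating}. If the blocks are fibers of one rational function, then the ratio is independent of $i$, so the condition fails.

\begin{theorem}[Rigidity of Resultants]\label{Thm:Rigidity}
Let $\Omega$ be the function field of a complex curve, and let $t\in\Omega^\times$. Suppose $X$ is a separating configuration over $\Omega$ and every $\rho_{ijkl}$ lies in $\CC^\times t^{\ZZ}$. Then every cross-ratio of four points of $X$ lies in $\CC$.
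\end{theorem}

We keep these hypotheses until the theorem is proved, and we begin with some notation.

\subsection*{Valuations}
Start with the normalized valuations $\operatorname{ord}_P$ of $\Omega/\CC$. If $e=|\operatorname{ord}_P(t)|$ is nonzero, replace $\operatorname{ord}_P$ by $e$ copies of $\operatorname{ord}_P/e$. Sums over $v$ will refer to the resulting family of valuations. For $U\in\Omega^\times$ we have $\sum_vv(U)=0$ and $\sum_v|v(U)|=2\deg U$.

Now $v(t)\in\{0,1,-1\}$, and the values $1$ and $-1$ occur equally often. Partition the family into \textit{packets} $\pi$. Each packet is either one valuation with $v(t)=0$ or a pair $\{v,v'\}$ with $v(t)=1$ and $v'(t)=-1$. By hypothesis,
\begin{equation}\label{Eq:Packet}
\sum_{v\in\pi}v(\rho_{ijkl})=0\qquad\text{for every packet }\pi.
\end{equation}

\subsection*{Trees}
Let $T_v$ be the tree of homothety classes of lattices in $\Omega^2$ for $v$ (see \cite[Chapter II]{Serre}). We regard it as a metric space in which the length of an edge is the valuation of a uniformizer. Integrals are taken with respect to length. Each point of $\PP^1(\Omega)$ determines an end of $T_v$.

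Choose a vertex $o_v$ such that each branch at $o_v$ contains at most half of the points of $X$. To find one, start at any vertex and cross an edge whenever more than half of $X$ lies beyond it. This walk never turns back, and it stops because the points of $X$ are distinct. For all but finitely many $v$, the points of $X$ have distinct reductions, and we take $o_v$ to be the standard lattice.

Let $e_1,e_2$ be a basis of a lattice representing $o_v$, and put
\[\nu_v(z_1e_1+z_2e_2)=\min\big(v(z_1),v(z_2)\big)+\tfrac12v\big([e_1,e_2]\big).\]
For $x\in X$, let $\chi_x$ be the indicator function of the ray from $o_v$ to $x$. For $x\neq y$, the length of the common part of their rays is
\begin{equation}\label{Eq:Gromov}
(x|y)_v:=\int_{T_v}\chi_x\chi_y=v\big([x,y]\big)-\nu_v(x)-\nu_v(y).
\end{equation}
Put $h(x)=-\sum_v\nu_v(x)$, and let $\overline h$ be the mean of $h(x)$ over $x\in X$. The product formula gives $\sum_v(x|y)_v=h(x)+h(y)$. Hence
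\begin{equation}\label{Eq:Averages}
\frac{1}{nd(d-1)}\sum_k\sum_{\substack{y,y'\in X_k\\ y\ne y'}}\sum_v(y|y')_v
\;=\;2\overline h\;=\;
\frac1{n(n-1)d^2}\sum_{i\ne j}\sum_{\substack{x\in X_i\\ y\in X_j}}\sum_v(x|y)_v .
\end{equation}
We will prove Theorem \ref{Thm:Rigidity} by comparing the two sides of \eqref{Eq:Averages}.

Define functions on $T_v$ by
\[m_i=\sum_{x\in X_i}\chi_x,\qquad \mbar=\frac1n\sum_im_i,\qquad w=\frac1n\sum_i(m_i-\mbar)^2.\]
Each $m_i$ takes values in $\{0,\dots,d\}$ and is non-increasing along rays from $o_v$. By the choice of $o_v$, we have $\mbar\le d/2$ away from $o_v$. Since the $m_i$ are integer-valued, we have $|m_i-m_j|\le(m_i-m_j)^2$ and $w\ge\mbar(1-\mbar)$. Therefore
\begin{equation}\label{Eq:Integer}
\frac1n\sum_i|m_i-\mbar|\le 2w,\qquad\text{and}\qquad \mbar\le2w\ \text{ wherever }\ \mbar\le\tfrac12.
\end{equation}

Let $S_v\subset T_v$ be the set of points at which at least two of the $m_i$ are nonzero. It is a finite subtree containing $o_v$, and it is a single point for all but finitely many $v$. Let $C_v\subset S_v$ be the subset on which $\mbar\ge\frac12$. Put
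\[M_v=\int_{C_v}\mbar,\qquad \delta_v=\max_{x\in X}\int_{S_v}\chi_x\,w,\qquad D_\pi=\max_{v\in\pi}\ \max_{\xi\in S_v}\operatorname{dist}(o_v,\xi).\]
Finally, put $M=\sum_vM_v$, $\delta=\sum_v\delta_v$, and $D=\sum_\pi D_\pi$.

The first lemma says that the blocks are distributed in nearly the same way along each ray. It is the only place where \eqref{Eq:Packet} is used.

\begin{lemma}[Variance Along Rays]\label{Lem:Variance}
Both of the following hold:
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item\label{VarA} $\delta\le 6d^2D/\sqrt n$.
\item\label{VarB} $D\le\frac52d\,(M+2\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a packet $\pi$ and work in the real Hilbert space $\bigoplus_{v\in\pi}L^2(S_v)$. Put $G_{ij}=\langle m_i,m_j\rangle$. Each $m_i$ is a sum of $d$ rays in each of at most two trees, so $0\le G_{ij}\le2d^2D_\pi$ for all $i$ and $j$. For $i\ne j$, the function $m_im_j$ vanishes outside $S_v$. Thus \eqref{Eq:Packet} and \eqref{Eq:Gromov} give
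\begin{equation}\label{Eq:Additive}
G_{ik}+G_{jl}=G_{il}+G_{jk}\qquad\text{for distinct }i,j,k,l.
\end{equation}
It follows that $s_i=\frac12(G_{ij}+G_{ik}-G_{jk})$ does not depend on the choice of distinct $j,k\ne i$. Moreover, $G_{ij}=s_i+s_j$ for $i\ne j$, and $-2s_i\le2d^2D_\pi$. If $z_1,\dots,z_n$ are real numbers with sum zero, then
\[\Big\|\sum_iz_im_i\Big\|^2=\sum_iz_i^2\,(G_{ii}-2s_i)\le4d^2D_\pi\sum_iz_i^2.\]
Given a unit vector $\psi$, take $z_i=\langle m_i-\mbar,\psi\rangle$. Then $\sum z_i^2=\langle\sum z_im_i,\psi\rangle$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{Eq:Bessel}
\sum_i\langle m_i-\mbar,\psi\rangle^2\le4d^2D_\pi.
\end{equation}

For \ref{VarA}, fix $v\in\pi$ and $x\in X$. Let $J$ be the part of the ray to $x$ that lies in $S_v$. This is a segment of length at most $D_\pi$, and we may assume its length is positive. Divide $J$ into $q=\lceil\sqrt n/4\rceil\le\sqrt n/2$ equal intervals. Let $\Pi$ be the orthogonal projection of $L^2(J)$ onto the functions that are constant on each interval. Applying \eqref{Eq:Bessel} to an orthonormal basis of the image of $\Pi$, we get
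\[\frac1n\sum_i\big\|\Pi(m_i-\mbar)\big\|^2\le\frac{4qd^2D_\pi}{n}\le\frac{2d^2D_\pi}{\sqrt n}.\]
Since $m_i$ is monotone on $J$, its oscillations on the $q$ intervals sum to at most $d$. Hence
\[\frac1n\sum_i\big\|(1-\Pi)(m_i-\mbar)\big\|^2\le\frac1n\sum_i\big\|(1-\Pi)m_i\big\|^2\le\frac{D_\pi}{q}\cdot\frac{d^2}4\le\frac{d^2D_\pi}{\sqrt n}.\]
The left sides of these two inequalities add up to $\int_Jw$. Thus $\delta_v\le3d^2D_\pi/\sqrt n$. Each packet has at most two members, so summing over $v$ gives \ref{VarA}.

For \ref{VarB}, a point realizing $D_\pi$ lies on rays from two different blocks $X_i$ and $X_j$. Thus $G_{ij}\ge D_\pi$. For distinct $k,l\notin\{i,j\}$, equation \eqref{Eq:Additive} gives $G_{ij}\le G_{ij}+G_{kl}=G_{ik}+G_{jl}$. Averaging over $k$ and $l$, we find
\[D_\pi\le\frac n{n-2}\langle m_i+m_j,\mbar\rangle\le\frac54\sum_{x\in X_i\cup X_j}\ \sum_{v\in\pi}\int_{S_v}\chi_x\mbar.\]
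By \eqref{Eq:Integer}, each integral is at most $M_v+2\delta_v$. Summing over $\pi$ gives \ref{VarB}.
\end{proof}

The second lemma says that the rays to two points of the same block can hardly overlap outside $C_v$. It is the only place where Condition \ref{Cond:Separating} is used.

\begin{lemma}[Collisions Within a Block]\label{Lem:Collisions}
If $y$ and $y'$ are distinct points of a block $X_k$, then
\[\sum_v(y|y')_v\le\sum_v\int_{C_v}\chi_y\chi_{y'}+24d\,\delta.\]
\end{lemma}

\begin{proof}
For $1\le i\le n$, put
\[\kappa_i=\sum_v\left(\frac12\int_{S_v}(\chi_y+\chi_{y'})\,|m_i-\mbar|+\int_{S_v\setminus C_v}\chi_y\,m_i\right).\]
By \eqref{Eq:Integer}, the mean of the $\kappa_i$ is at most $4\delta$. Hence at most $n/(3d)$ indices have $\kappa_i>12d\delta$. Since $n/(3d)+1<n/(2d)$, Condition \ref{Cond:Separating} provides indices $i,j\ne k$ with $\kappa_i,\kappa_j\le12d\delta$ and
\[U:=\frac{g_i(y)\,g_j(y')}{g_i(y')\,g_j(y)}\ne1.\]
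By \eqref{Eq:Gromov} we have $v(U)=\int_{S_v}(m_i-m_j)(\chi_y-\chi_{y'})$. Therefore
\begin{equation}\label{Eq:DegU}
\deg U\le\frac12\sum_v\int_{S_v}(\chi_y+\chi_{y'})\big(|m_i-\mbar|+|m_j-\mbar|\big).
\end{equation}

Let $\ell_v$ be the length of the subset of $T_v$ on which $\chi_y\chi_{y'}=1$ and $m_i=m_j=0$. We claim that $v(U-1)\ge\ell_v$ whenever $\ell_v>0$. In that case, every $x\in X_i\cup X_j$ satisfies
\[(x|y)_v=(x|y')_v\le(y|y')_v-\ell_v.\]
Match the points $x\in X_i$ with the points $x'\in X_j$ in any way. Then $U$ is the product of the $d$ cross-ratios
\[\frac{[x,y][x',y']}{[x,y'][x',y]}=1+\frac{[x,x'][y,y']}{[x,y'][x',y]}.\]
The last fraction has valuation $(x|x')_v+(y|y')_v-(x|y)_v-(x'|y)_v$. This is at least $\ell_v$, because $(x|x')_v\ge\min\big((x|y)_v,(x'|y)_v\big)$. The claim follows. As $U\neq1$, we conclude that
\[\sum_v\ell_v\le\deg(U-1)=\deg U.\]

A point at which $\chi_y\chi_{y'}=1$ and $m_i+m_j\ge1$ belongs to $S_v$. Hence
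\[(y|y')_v\le\int_{C_v}\chi_y\chi_{y'}+\int_{S_v\setminus C_v}\chi_y\,(m_i+m_j)+\ell_v.\]
After summing over $v$, the last two terms contribute at most $\kappa_i+\kappa_j\le24d\delta$, by \eqref{Eq:DegU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rigidity}]
We use the identities
\[\frac1n\sum_km_k(m_k-1)=\mbar^2+w-\mbar,\qquad\frac1{n(n-1)}\sum_{i\ne j}m_im_j=\mbar^2-\frac w{n-1}.\]
Bound the left side of \eqref{Eq:Averages} from above by Lemma \ref{Lem:Collisions}. Bound the right side from below by restricting the integrals to $C_v$. After multiplying by $d(d-1)$, we obtain
\[\Big(1-\frac1d\Big)\sum_v\int_{C_v}(\mbar^2-w)\le\sum_v\int_{C_v}(\mbar^2+w-\mbar)+24d^3\delta.\]
This gives
\[\sum_v\int_{C_v}\mbar\Big(1-\frac{\mbar}d\Big)\le2\sum_v\int_{C_v}w+24d^3\delta.\]
The left side is at least $M/2$, since $\mbar\le d/2$. On the right, $\mbar=\frac1n\sum_{x\in X}\chi_x$ implies $\int_{C_v}w\le2\int_{S_v}\mbar\,w\le2d\delta_v$. Thus $M\le(48d^3+8d)\delta\le50d^3\delta$. Lemma \ref{Lem:Variance} now yields
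\[D\le\tfrac52d\,(50d^3+2)\,\delta\le126d^4\delta\le\frac{756\,d^6}{\sqrt n}\,D.\]
Since $\sqrt n\ge1000d^6$, we have $D=0$.

Therefore the right side of \eqref{Eq:Averages} vanishes, and so does every term on the left side. Hence $(x|y)_v=0$ for all $v$ and all distinct $x,y\in X$. By \eqref{Eq:Gromov}, the cross-ratios of $X$ have no zeros or poles, so they are constant.
\end{proof}

To pass from rigidity to finiteness, we use the following result \cite[Theorem 1.1]{ESS}.

\begin{theorem}[Evertse--Schlickewei--Schmidt]\label{Thm:ESS}
Let $c_1,\dots,c_s\in\CC^\times$, and let $\Gamma\subset(\CC^\times)^s$ be a subgroup of rank $r$. The equation $c_1x_1+\dots+c_sx_s=1$ has at most $\exp\big((6s)^{3s}(r+1)\big)$ solutions in $\Gamma$ for which no nonempty subsum on the left vanishes.
\end{theorem}

The next lemma is a uniform form of Laurent's theorem \cite{Laurent}, and its deduction from Theorem \ref{Thm:ESS} follows a standard pattern. We give the proof because we need the statement for constructible sets.

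\begin{lemma}\label{Lem:Laurent}
Let $W\subset(\CC^\times)^N$ be constructible. Suppose there is no coset $Z$ of a positive-dimensional subtorus for which $W\cap Z$ is Zariski dense in $Z$. Then, for subgroups $\Gamma\subset(\CC^\times)^N$ of rank at most $r$, the size of $W\cap\Gamma$ is bounded in terms of $W$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $W$ is defined by $F_1=\dots=F_s=0$ and $F_0\ne0$. We show by induction on the dimension of a subtorus $H$ that $|W\cap\Gamma\cap xH|$ is bounded in terms of $W$, $r$, and $H$, uniformly in $x$. The case $\dim H=0$ is clear.

Suppose $\dim H>0$. We may assume $x\in W\cap\Gamma$. Since $F_0(x)\ne0$ and $W\cap xH$ is not dense in $xH$, some $F_i$ with $i\ge1$ does not vanish identically on $xH$. Write $F_i(xh)=\sum_\lambda c_\lambda\lambda(h)$, where the $c_\lambda$ are nonzero and the $\lambda$ are distinct characters of $H$. These characters belong to a finite set that depends only on $W$ and $H$.

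If $h\in H$ and $xh\in W\cap\Gamma$, then $h\in\Gamma$ and some minimal nonempty subsum vanishes at $h$. This subsum involves two characters $\lambda\ne\lambda'$. For each subsum, Theorem \ref{Thm:ESS} leaves boundedly many values for $\lambda(h)/\lambda'(h)$. Thus $h$ lies in one of boundedly many cosets of the identity component of $\ker(\lambda/\lambda')$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}[Configurations with Prescribed Resultants]\label{Thm:Configurations}
Let $N=n(n-1)(n-2)(n-3)$, and let $\Gamma\subset(\CC^\times)^N$ be a subgroup of rank at most $r$. The number of $\PGL_2(\CC)$-classes of separating configurations $X$ over $\CC$ with $\rho(X)\in\Gamma$ is bounded in terms of $n$ and $r$.
\end{theorem}

\begin{proof}
Normalize the first three points to be $0,1,\infty$. The separating configurations then form a Zariski open subset $\mathcal U$ of affine $(nd-3)$-space, and $\rho\colon\mathcal U\to(\CC^\times)^N$ is a morphism.

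No irreducible curve $Y\subset\mathcal U$ is mapped into a coset of a subtorus of dimension at most one. Otherwise, the coordinates of $\rho$ on $Y$ would lie in $\CC^\times t^\ZZ$ for some $t\in\CC(Y)^\times$. Theorem \ref{Thm:Rigidity}, applied to the generic point of $Y$, would then show that $Y$ is a point.

In particular, the fibers of $\rho$ are finite, and hence of bounded size. Suppose the constructible set $W=\rho(\mathcal U)$ meets a positive-dimensional coset $Z$ in a dense set. Then $W$ contains a nonempty open subset of $Z$, and so contains infinitely many points of a one-dimensional coset $Z_1\subset Z$. But then $\rho^{-1}(Z_1)$ contains a curve, which is impossible. Lemma \ref{Lem:Laurent} completes the proof, since each $n$ allows only finitely many values of $d$.
\end{proof}

\section{Results on monogenic orders}\label{Sec:Orders}

We say that an algebraic integer $\alpha$ \textit{covers} $K$ if $\Ocal_K\subset\ZZ[\alpha]$. Let $g(x)\in\Ocal_K[x]$ be the minimal polynomial of such an $\alpha$ over $K$, and let $d$ be its degree. Then $\ZZ[\alpha]=\Ocal_K[\alpha]\cong\Ocal_K[x]/(g)$.

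Let $\sigma_1,\dots,\sigma_n$ be the embeddings of $K$ in $\Qbar$, with $\sigma_1$ the inclusion, and put $g_i=\sigma_i(g)$. Since $\QQ(\alpha)=K(\alpha)$, the $nd$ roots of the $g_i$ are the distinct conjugates of $\alpha$. They form a configuration $X(\alpha)$ whose $i$-th block consists of the roots of $g_i$. We order the points so that $\alpha$ comes first. Write $R_{ij}$ for the resultant of $g_i$ and $g_j$, and write $\Lambda$ for the ring of integers of the normal closure of $K$.

\begin{lemma}[Resultants of Conjugates]\label{Lem:Resultants}
Suppose $\alpha$ covers $K$. Then both of the following hold:
\begin{enumerate}[label=\alph*), ref=\alph*)]
\item\label{ResA} For $i\ne j$ one has $R_{ij}\Lambda=\gd_{ij}^{\,d}$, where the ideal $\gd_{ij}$ depends only on $K$, $i$, and $j$.
\item\label{ResB} There is no maximal ideal $\gm$ of $\ZZ[x]$ with $g\in\gm\,\Ocal_K[x]$.
\end{enumerate}
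\end{lemma}

\begin{proof}
The ring $\mathcal A=\ZZ[\alpha]\otimes_\ZZ\Lambda$ is a quotient of $\Lambda[x]$, and it is free of rank $d$ over $\mathcal B=\Ocal_K\otimes_\ZZ\Lambda$. Let $I_i$ be the kernel of the map $\mathcal B\to\Lambda$ induced by $\sigma_i$. Define $\gd_{ij}$ by $\mathcal B/(I_i+I_j)=\Lambda/\gd_{ij}$. We have $\mathcal A/I_i\mathcal A=\Lambda[x]/(g_i)$ as quotients of $\Lambda[x]$. Therefore
\[\Lambda[x]/(g_i,g_j)=\mathcal A/(I_i+I_j)\mathcal A\cong(\Lambda/\gd_{ij})^d\]
as $\Lambda$-modules. The left side is the cokernel of multiplication by $g_j$ on the free module $\Lambda[x]/(g_i)$, and this map has determinant $\pm R_{ij}$. Comparing lengths at each prime of $\Lambda$ gives \ref{ResA}.

For \ref{ResB}, let $k=\ZZ[x]/\gm$. If $g\in\gm\,\Ocal_K[x]$, then $\ZZ[\alpha]/\gm\ZZ[\alpha]\cong\Ocal_K\otimes_\ZZ k$ has dimension $n\ge2$ over $k$. This is impossible, because $\ZZ[\alpha]/\gm\ZZ[\alpha]$ is a quotient of $k$.
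\end{proof}

\begin{lemma}[Preimages Under Integral Maps]\label{Lem:Preimage}
Let $f=A/B$ be an integral map, and let $\alpha$ and $\theta$ be algebraic integers with $f(\alpha)=\theta$. Then $\theta\in\ZZ[\alpha]$. If, in addition, $\deg f=[\QQ(\alpha):\QQ(\theta)]$, then $\ZZ[\alpha]\cap\QQ(\theta)=\ZZ[\theta]$.
\end{lemma}

\begin{proof}
Write $PA+QB=1$ with $P,Q\in\ZZ[x]$. Then $B(\alpha)\big(\theta P(\alpha)+Q(\alpha)\big)=1$, so $B(\alpha)$ is an algebraic unit. Its inverse therefore lies in $\ZZ[B(\alpha)]$, and $\theta=A(\alpha)/B(\alpha)\in\ZZ[\alpha]$.

Since $A-\theta B$ is monic, the powers $\alpha^i$ with $0\le i<\deg f$ span $\ZZ[\alpha]$ over $\ZZ[\theta]$. Under the additional hypothesis, they are a basis of $\QQ(\alpha)$ over $\QQ(\theta)$. The second assertion follows.
\end{proof}

\begin{definition}
Suppose $\alpha$ covers $K$. We call $\alpha$ \textit{decomposable} if there is some $\phi(x)\in\QQ(x)$ of degree $e\ge2$ such that $K\subset\QQ(\phi(\alpha))$ and $[\QQ(\alpha):\QQ(\phi(\alpha))]=e$. Otherwise, we call $\alpha$ \textit{indecomposable}.
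\end{definition}

The definition imposes no integrality on $\phi$. The next lemma shows that integrality comes for free.

\begin{lemma}[Descent]\label{Lem:Descent}
Suppose $\alpha$ covers $K$ and is decomposable. Then there is an integral map $f$ of degree $e\ge2$ such that $\theta=f(\alpha)$ covers $K$ and $[\QQ(\alpha):\QQ(\theta)]=e$.
\end{lemma}

\begin{proof}
Write $\phi=A_0/B_0$ in lowest terms, and put $E=\QQ(\phi(\alpha))$. The lattice $(\QQ A_0+\QQ B_0)\cap\ZZ[x]$ is a direct summand of $\ZZ[x]$. Choose a basis $A,B$ of it such that $\deg B<\deg A=e$ and $A$ has positive leading coefficient.

The minimal polynomial of $\alpha$ over $E$ is proportional to $A_0-\phi(\alpha)B_0$ and has coefficients in $\Ocal_E$. Hence it lies in $\Ocal_EA+\Ocal_EB$. Since it is monic, $A$ is monic and the minimal polynomial equals $A-\theta B$ for some $\theta\in\Ocal_E$. The number $\theta=A(\alpha)/B(\alpha)$ is a $\PGL_2(\QQ)$-transform of $\phi(\alpha)$, so $\QQ(\theta)=E$.

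Now $g=\operatorname{Norm}_{E/K}(A-\theta B)$ is a homogeneous polynomial in $A$ and $B$ of positive degree, with coefficients in $\Ocal_K$. By Lemma \ref{Lem:Resultants}\,\ref{ResB}, no maximal ideal of $\ZZ[x]$ contains both $A$ and $B$. Thus $f=A/B$ is an integral map. Lemma \ref{Lem:Preimage} gives $\Ocal_K\subset\ZZ[\alpha]\cap E=\ZZ[\theta]$.
\end{proof}

We now connect indecomposability with Condition \ref{Cond:Separating}.

\begin{lemma}[Indecomposable Elements Are Separating]\label{Lem:Separating}
Suppose $\alpha$ covers $K$, is indecomposable, and has small degree $d\ge2$ over $K$. Then $X(\alpha)$ is separating.
\end{lemma}

\begin{proof}
We first show that the ratios $g_i/g_1$ generate $\Qbar(x)$ over $\Qbar$. Write $g=\sum_s\omega_sA_s$, where $\omega_1,\dots,\omega_n$ is a basis of $K$ over $\QQ$ and $A_s\in\QQ[x]$. The $A_s$ and the $g_i$ span the same vector space over $\Qbar$. In particular, the $A_s$, viewed as binary forms of degree $d$, have no common zero. By L\"uroth's theorem, their ratios generate a field $\QQ(\phi)$, with $\phi=A/B$ of some degree $e$. The morphism $(A_1:\dots:A_n)$ factors through $\phi$. Hence $A_s=F_s(A,B)$ for binary forms $F_s$ of degree $d/e$ over $\QQ$.

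It follows that $X(\alpha)$ is a union of fibers of $\phi$, each consisting of $e$ distinct points. Thus $\theta=\phi(\alpha)$ has degree $nd/e$ over $\QQ$. On the other hand, $\theta$ is a root of $\sum_s\omega_sF_s$, so $[K(\theta):\QQ]\le nd/e$. Therefore $K\subset\QQ(\theta)$ and $[\QQ(\alpha):\QQ(\theta)]=e$. Indecomposability forces $e=1$, as desired.

The field $\Qbar(g_2/g_1)$ has index $d$ in $\Qbar(x)$. Each further ratio that enlarges this field at least halves the index. So there is a set $J$ of at most $2+\log_2d\le d+1$ indices such that $\Psi=(g_j)_{j\in J}$ maps $\PP^1$ birationally onto a curve of degree $d$. Call a point of $\PP^1$ \textit{bad} if some other point has the same image under $\Psi$. There are at most $(d-1)(d-2)$ bad points. To see this, project the curve birationally onto a plane curve of degree $d$. Its delta invariants sum to $(d-1)(d-2)/2$, and a point with $b\ge2$ branches has delta invariant at least $b/2$.

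Suppose Condition \ref{Cond:Separating} fails. Then there are $y\neq y'$ such that $g_i(y)/g_i(y')$ is constant on a set $I$ of more than $\big(1-\frac1{2d}\big)n$ indices. Let $\tau$ be a uniformly random element of the Galois group of the normal closure of $\QQ(\alpha)$. This group permutes the indices transitively, so $\tau J\subset I$ with probability greater than $1-\frac{d+1}{2d}\ge\frac14$. In that event, $\Psi(\tau^{-1}y)=\Psi(\tau^{-1}y')$, and $\tau^{-1}y$ is bad. But $\tau^{-1}y$ is uniformly distributed on $X(\alpha)$. It is therefore bad with probability at most $d/n<\frac14$, a contradiction.
\end{proof}

We also need the following result from \cite{EG85}; see \cite{EGsurvey} for later improvements.

\begin{theorem}[Evertse--Gy\H{o}ry]\label{Thm:EG}
Let $\Ocal$ be an order in a number field. The number of equivalence classes of $\alpha$ with $\ZZ[\alpha]=\Ocal$ is bounded in terms of the rank of $\Ocal$.
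\end{theorem}

\begin{theorem}[Finiteness of Indecomposable Elements]\label{Thm:Indecomposable}
The number of equivalence classes of indecomposable algebraic integers that cover $K$ and have small degree over $K$ is bounded in terms of $n$.
\end{theorem}

\begin{proof}
Fix the small degree $d$. By Theorem \ref{Thm:EG}, it is enough to bound the number of rings $\ZZ[\alpha]$. If $d=1$, the only one is $\Ocal_K$. So assume $d\ge2$.

By Lemma \ref{Lem:Resultants}\,\ref{ResA}, all the tuples $\rho(X(\alpha))$ lie in a single coset of $(\Lambda^\times)^N$. They therefore lie in a group of rank at most $N\cdot n!+1$. By Lemma \ref{Lem:Separating} and Theorem \ref{Thm:Configurations}, the number of $\PGL_2(\CC)$-classes of the configurations $X(\alpha)$ is bounded in terms of $n$. It remains to show that $\gamma X(\alpha)=X(\alpha')$ implies $\ZZ[\alpha]=\ZZ[\alpha']$. Note that here $\gamma\in\PGL_2(\Qbar)$ and $\gamma\alpha=\alpha'$.

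First we show that $\gamma\in\PGL_2(\QQ)$. An element $\tau\in\Gal(\Qbar/\QQ)$ permutes the blocks of the two configurations in the same way. Hence $\eta=\gamma^{-1}\tau(\gamma)$ preserves each block of $X(\alpha)$. If $\eta\ne1$, then in a suitable coordinate $z$ it is multiplication by a root of unity of order $e\ge2$. At least $n-2$ blocks avoid the two fixed points, and each of them is the zero set of a polynomial in $z^e$. For $y$ in such a block, the ratio $g_i(y)/g_i(\eta y)$ takes the same value for at least $n-3$ indices. This contradicts Condition \ref{Cond:Separating}. Thus $\tau(\gamma)=\gamma$ for all $\tau$.

Represent $\gamma$ by an integer matrix with coprime entries. We show next that $\det\gamma=\pm1$. View the minimal polynomials $g$ and $g'$ of $\alpha$ and $\alpha'$ over $K$ as binary forms. Then $g'\circ\gamma=\lambda g$ for some $\lambda\in K^\times$. Taking resultants gives
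\[(\det\gamma)^{d^2}R'_{ij}=\big(\sigma_i(\lambda)\sigma_j(\lambda)\big)^dR_{ij}.\]
By Lemma \ref{Lem:Resultants}\,\ref{ResA}, we get $\sigma_i(\lambda)\sigma_j(\lambda)\Lambda=(\det\gamma)^d\Lambda$ for all $i\ne j$. Using the three pairs of indices in $\{1,2,3\}$, we find $\lambda^2\Ocal_K=(\det\gamma)^d\Ocal_K$.

Suppose a prime $p$ divides $\det\gamma$. Since $d\ge2$, we have $\lambda\in p\Ocal_K$. Choose $z\in\ZZ^2$ with $\gamma z\not\equiv0\bmod p$. Then $g'(\gamma z)\in p\Ocal_K$. Since $g'$ is monic, $\gamma z$ does not reduce to $\infty\in\PP^1(\FF_p)$. Hence $g'(x)\in(p,x-c)\,\Ocal_K[x]$ for some $c\in\ZZ$. This contradicts Lemma \ref{Lem:Resultants}\,\ref{ResB}.

Thus $\alpha'=(a\alpha+b)/(c\alpha+u)$ with integers satisfying $au-bc=\pm1$. The identity $(a-c\alpha')(c\alpha+u)=\pm1$ shows that $c\alpha+u$ is a unit, so $\alpha'\in\ZZ[\alpha]$. By symmetry, $\ZZ[\alpha]=\ZZ[\alpha']$.
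\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\Theta_K$ be a set of representatives for the classes in Theorem \ref{Thm:Indecomposable}. If $f(\alpha)=\theta\in\Theta_K$ for an integral map $f$, then $\Ocal_K\subset\ZZ[\theta]\subset\ZZ[\alpha]$ by Lemma \ref{Lem:Preimage}. Conversely, suppose $\alpha$ covers $K$. Each application of Lemma \ref{Lem:Descent} lowers the degree over $K$, so finitely many applications lead to an indecomposable element. A map $\pm x+c$ takes this element into $\Theta_K$. The composition of all these maps is an integral map of the required degree. This proves Part \ref{Main1}.

Suppose $\alpha$ is a monogenerator of $K(\alpha)$. Choose $f=A/B$ and $\theta$ as in Part \ref{Main1}, with $\deg f=[\QQ(\alpha):\QQ(\theta)]$. Then $A-\theta B$ is the minimal polynomial of $\alpha$ over $\QQ(\theta)$. By Lemma \ref{Lem:Preimage}, the ring $\ZZ[\theta]=\ZZ[\alpha]\cap\QQ(\theta)$ is the ring of integers of $\QQ(\theta)$, and $\ZZ[\theta][\alpha]=\ZZ[\alpha]$. Thus the conditions of Part \ref{Main2} hold. Conversely, those conditions say that $\ZZ[\theta][\alpha]$ is a maximal order. This order equals $\ZZ[\alpha]$ and contains $\Ocal_K$.
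\end{proof}

\section{Applications to specific families of fields}\label{Sec:Applications}

\subsection{Extensions of prime degree}
Theorem \ref{Thm:Main} takes its simplest form when there are no intermediate fields through which to descend.

\begin{corollary}\label{Cor:Prime}
Let $C(n)$ be as in Theorem \ref{Thm:Main}. Then the following hold:
\begin{enumerate}[label=\textbf{\arabic*.}, ref=\arabic*]
\item At most $C(n)$ monogenic extensions $L$ of $K$ of small degree have no monogenic subfield $E$ with $K\subset E\subsetneq L$.
\item With at most $C(n)$ exceptions up to equivalence, every monogenerator of an extension of $K$ of small prime degree is a preimage of a monogenerator of $K$ under an integral map.
\item If $K$ is not monogenic, then it has at most $C(n)$ monogenic extensions of small prime degree.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\alpha$ be a monogenerator of $L$, and take $\theta$ as in Part \ref{Main2} of Theorem \ref{Thm:Main}. Then $\QQ(\theta)$ is a monogenic field between $K$ and $L$. If it equals $L$, the integral map has degree one and $\alpha$ is equivalent to $\theta$. If it does not equal $L$ and $[L:K]$ is prime, then it equals $K$. All three assertions follow.
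\end{proof}

\begin{example}
The exceptions have a natural source. Suppose $\ell\ge5$ and $p=6\ell+1$ are both prime, and let $K$ be the subfield of degree $\ell$ in $\QQ(\zeta_p)$. By a theorem of Gras \cite{Gras}, a cyclic field of degree $\ell$ is monogenic only if it is the maximal real subfield of a cyclotomic field. So $K$ is not monogenic. However, its cubic extension $\QQ(\zeta_p+\zeta_p^{-1})$ is monogenic.
\end{example}

\begin{example}
Preimages, on the other hand, occur in infinite families. Suppose $\Ocal_K=\ZZ[\theta]$, and let $\Phi(x)$ be the minimal polynomial of $\theta$. Then $\sqrt{\theta-c}$ covers $K$ for every $c\in\ZZ$. Suppose further that $\Phi(x)$ is $2$-Eisenstein, $c$ is even, and $\Phi(c)$ is squarefree. Then $x^2-(\theta-c)$ is Eisenstein at each prime of $K$ dividing its discriminant, so $\sqrt{\theta-c}$ is a monogenerator.
\end{example}

\subsection{Normal fields and composita}
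An integral map of degree $d$ has at most $2d-2$ critical values. Together with Theorem \ref{Thm:Main}, this restricts the ramification of every monogenic extension of small degree.

\begin{theorem}\label{Thm:Ramification}
There is a finite set $\Sigma$ of rational primes, depending only on $K$, with the following property. Let $L$ be a monogenic extension of $K$ of small degree $d$, and let $p\notin\Sigma$. Then the residue degrees of the primes of $K$ above $p$ that ramify in $L$ sum to at most $2d-2$.

In particular, only finitely many such fields $L$ satisfy one of the following:
\begin{enumerate}[label=\textbf{\roman*.}, ref=\roman*]
\item\label{RamI} $L$ is normal over $\QQ$.
\item\label{RamII} $L=KE$ for a number field $E$ of degree $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the primes $p\le n$ and the primes that ramify in $\QQ(\theta)$ for some $\theta\in\Theta_K$. Apply Part \ref{Main2} of Theorem \ref{Thm:Main} to a monogenerator of $L$. The discriminant of $L$ over $\QQ(\theta)$ is generated by $\Delta(\theta)$, where
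\[\Delta(t)=\operatorname{disc}_x\big(A(x)-tB(x)\big)\in\ZZ[t]\]
has degree at most $2d-2$. Let $p\notin\Sigma$. The polynomial $A(x)-tB(x)$ is irreducible over $\FF_p(t)$ and has degree less than $p$, so it is separable. Thus $\Delta(t)\not\equiv0\bmod p$.

The primes of $\ZZ[\theta]$ above $p$ correspond to the irreducible factors modulo $p$ of the minimal polynomial of $\theta$. If such a prime ramifies in $L$, then the corresponding factor divides $\Delta(t)$ modulo $p$. Hence the residue degrees of these primes sum to at most $2d-2$. Since $p$ is unramified in $\QQ(\theta)$, every prime of $K$ above $p$ that ramifies in $L$ lies below one of them. This proves the first assertion.

Now suppose \ref{RamI} or \ref{RamII} holds and some $p\notin\Sigma$ ramifies in $L$. Then every prime of $K$ above $p$ ramifies in $L$. In Case \ref{RamI}, this is because all primes of $L$ above $p$ have the same ramification index. In Case \ref{RamII}, it is because $p$ ramifies in $E$ and $L\cong K\otimes_\QQ E$. The residue degrees then sum to $n>2d-2$, a contradiction. So $L$ is unramified outside $\Sigma$, and Hermite's theorem leaves only finitely many possibilities.
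\end{proof}

\subsection{Extensions of larger degree}
We conclude by showing that Part \ref{Main1} of Theorem \ref{Thm:Main} requires some bound on the degree.

\begin{example}\label{Ex:Large}
Suppose $n\ge3$ and $\Ocal_K=\ZZ[\theta]$, and let $\Phi(x)$ be the minimal polynomial of $\theta$. For $s\in\ZZ$, put
\[g(x)=(x+s)\frac{\Phi(x)}{x-\theta}+1\in\Ocal_K[x].\]
This polynomial is monic of degree $n$. It is irreducible in $K[s,x]$, so by Hilbert's irreducibility theorem it is irreducible over $K$ for infinitely many $s\in\ZZ$. Let $\alpha_s$ be a root for such an $s$. Then $\theta=\alpha_s+(\alpha_s+s)\Phi(\alpha_s)$, so $\alpha_s$ covers $K$.

Writing $\theta_i=\sigma_i(\theta)$, we have
\[\frac{g_1-g_2}{g_1-g_3}=\frac{(\theta_1-\theta_2)(x-\theta_3)}{(\theta_1-\theta_3)(x-\theta_2)}.\]
Thus the ratios of the $g_i$ generate $\Qbar(x)$. If $\alpha_s$ were decomposable, the proof of Lemma \ref{Lem:Descent} would place these ratios in a proper subfield $\Qbar(A/B)$. Hence $\alpha_s$ is indecomposable. As $|s|\to\infty$, one root of $g_1$ tends to $\theta_2$ and another tends to $\infty$. The $\alpha_s$ therefore lie in infinitely many equivalence classes, and no finite set $\Theta_K$ satisfies Part \ref{Main1} of Theorem \ref{Thm:Main} in relative degree $n$.
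\end{example}

\begin{question}
Is there an absolute constant $c>0$ such that Theorem \ref{Thm:Main} holds in all relative degrees $d\le cn$? Can the set $\Theta_K$ be determined effectively, as Gy\H{o}ry's theorem allows for $d=1$?
\end{question}

\end{document}
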